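\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}

\title{Derived equivalence classes with infinitely many fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\newcommand{\db}[1]{\mathcal D^b(\operatorname{mod}#1)}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tw}{\mathsf T}
\newcommand{\K}{\mathcal K}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lin}{\mathsf{in}}
\newcommand{\lout}{\mathsf{out}}

\begin{document}
\maketitle

\begin{abstract}
The group of the universal Galois covering of a piecewise hereditary algebra is determined by its derived category. For arbitrary algebras, we study the set of all such groups within one derived equivalence class. We prove, in every characteristic, that a single class can contain all the quotients of a given finitely presented group by a fixed number of relators taken in its $k$-perfect radical. In particular the set can be infinite. As a corollary, all the non-abelian finite simple groups, except perhaps the Ree groups ${}^2G_2(q)$, occur in the class of one simply connected algebra.
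\end{abstract}

\section*{Introduction}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic, and an algebra is a basic, connected, finite dimensional $k$-algebra. Two classical tools for the study of an algebra $A$ are its derived category $\db A$ and its Galois coverings. We write $\pi_1(A)\simeq\Gamma$ when $A$ has a universal Galois covering, in the sense of \cite{lemeur}, with group $\Gamma$. Thus $A$ is simply connected when $\pi_1(A)\simeq1$. This text is about the following set of isomorphism classes of groups:
\[
\Pi(A)=\{\Gamma\mid \pi_1(B)\simeq\Gamma\text{ for some algebra $B$ derived equivalent to $A$}\}.
\]

The main theorem of Le Meur \cite{lemeur} deals with algebras derived equivalent to a hereditary abelian category whose graph of tilting objects is connected. Such an algebra $A$ has a universal covering, and $\Pi(A)$ consists of a single group, which is free. Since the work of Fu and Geng on tilting graphs \cite{fg}, this applies to all piecewise hereditary algebras. Beyond that class there are partial invariance results. Galois coverings are preserved along the components of the quiver of tilting modules \cite{lemeur_tilting}. The largest rank of a fundamental group is, in a suitable sense, a derived invariant \cite{br}. Rigid modules lift along coverings with finitely generated free group \cite{ppw}. In the other direction, Dugas \cite{dugas} used spherical twists to construct tilting complexes which are moved by an automorphism fixing the vertices, and Schnell \cite{schnell} showed that the fundamental group of a projective variety is not a derived invariant.

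One may therefore ask what is left of Le Meur's theorem in general. Does the derived category at least determine the fundamental group up to finitely many possibilities? If not, which infinite families of groups can $\Pi(A)$ contain?

Call a group $H$ \emph{$k$-perfect} if it is finitely generated and has no non-zero homomorphism to the additive group $k$. In characteristic zero, the second condition says that the abelianisation is finite. The union $R(\Gamma)$ of the $k$-perfect subgroups of a group $\Gamma$ is a normal subgroup, which we call its \emph{$k$-perfect radical}. We write $\ncl{-}$ for normal closures. Our main result is the following.

\begin{Thm}\label{main}
Let $\Gamma$ be a finitely presented group and let $g_1,\dots,g_d\in\Gamma$, with $d\geqslant0$. There exists a triangular algebra $A$ with $\pi_1(A)\simeq\Gamma/\ncl{g_1,\dots,g_d}$ such that
\[
\Gamma/\ncl{H,w_1,\dots,w_d}\in\Pi(A)
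\]
for every $k$-perfect subgroup $H$ of $\Gamma$ and all $w_1\in g_1R(\Gamma),\dots,w_d\in g_dR(\Gamma)$.
\end{Thm}

The point is that $A$ depends neither on $H$ nor on the $w_i$. If $\Gamma$ is $k$-perfect, the $w_i$ are arbitrary. For example, let $q\neq\operatorname{char}k$ be a prime and $\Gamma=\mathbb Z[e^{2i\pi/q}]\rtimes\mathbb Z/q$. This group is generated by elements of order $q$, so it is $k$-perfect. Imposing one relator gives finite groups of order $qn^{q-1}$ for all $n\geqslant1$, which are the dihedral groups if $q=2$. So $\Pi(A)$ can be infinite over every $k$. We know of no earlier example of this. Much larger families can be obtained.

\begin{Cor}\label{cor}
\begin{enumerate}
\item[(a)] Let $H_0$ be a finitely presented $k$-perfect group and $n\geqslant1$. There exists a simply connected algebra $A$ such that $\Pi(A)$ contains every group which is normally generated by a homomorphic image of $H_0$ and has a presentation with at most $n$ generators and $n$ relators.
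\item[(b)] There exists a simply connected algebra $A$ such that $\Pi(A)$ contains every non-abelian finite simple group other than the Ree groups ${}^2G_2(q)$.
\end{enumerate}
\end{Cor}

Our last result shows that $R(\Gamma)$ is the right subgroup in Theorem~\ref{main}. Recall that a group is Hopfian if its surjective endomorphisms are injective. This holds for free groups of finite rank.

\begin{Thm}\label{sharp}
Let $\Gamma$ be a finitely presented group such that $\Gamma/R(\Gamma)$ is Hopfian, and let $d\geqslant 1$. There exists an algebra $A$ with $\pi_1(A)\simeq\Gamma$ such that the following are equivalent for all $w_1,\dots,w_d\in\Gamma$:
\begin{enumerate}
\item[(a)] $\Gamma/\ncl{w_1,\dots,w_d}\in\Pi(A)$.
\item[(b)] $\Gamma/\ncl{w_1,\dots,w_d}\in\Pi(A')$ for some algebra $A'$ with $\pi_1(A')\simeq\Gamma$.
\item[(c)] $w_1,\dots,w_d\in R(\Gamma)$.
\end{enumerate}
\end{Thm}

We do not classify the sets $\Pi(A)$. For instance, we do not know whether one of them can contain all the finite cyclic groups in characteristic zero.

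Let us outline the proof of Theorem~\ref{main}. As $A$ is chosen before $H$ and the $w_i$, whose complexity is unbounded, these data have to be carried by modules. Our algebras are obtained from one algebra $C$, with $\pi_1(C)\simeq\Gamma$, by one-point extensions. Extending by a module $M$ replaces $\Gamma$ by the largest quotient over which $M$ can be graded. Moving $M$ by an autoequivalence of $\db C$ preserves the derived category of the extension, by an argument of Barot and Lenzing \cite{bl}, but may change that quotient. As in \cite{dugas}, the autoequivalences are spherical twists. The main work is to find one finite system of matrix equations whose rigid solutions encode \emph{all} the $k$-perfect subgroups of $\Gamma$. One twist then kills $H$, and a product of two twists replaces the relator $g_i$ by $w_i$.

Section~\ref{s1} fixes the language. Section~\ref{s2} turns solutions of equations into spherical modules. Section~\ref{s3} constructs the system just mentioned, and Section~\ref{s4} explains how to change a relator. Section~\ref{s5} adapts known lifting arguments and is needed only for Theorem~\ref{sharp}. The three results are proved in Section~\ref{s6}.

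\section{Definitions and notations}\label{s1}

Modules are finite dimensional right modules unless stated otherwise. Maps and paths are composed from right to left. The dual of a vector space $V$ is $V^\vee$, and $\Hom^\bullet(X,Y)=\bigoplus_i\Hom(X,Y[i])$.

\paragraph{Galois coverings and gradings}
Fix a complete set $(e_x)$ of primitive orthogonal idempotents of $A$. A \emph{$G$-grading} is a decomposition $A=\bigoplus_{g\in G}A_g$ such that $A_gA_h\subseteq A_{gh}$, $e_x\in A_1$, and $A_g\subseteq\rad A$ for $g\neq1$. The Galois coverings of $A$ with group $G$ by locally bounded categories are the smash products of the $G$-gradings (see \cite{cm}). A grading is \emph{connected} if its covering is.

A \emph{change of base} is given by elements $c_x\in G$. It assigns the degree $c_ygc_x^{-1}$ to $e_yA_ge_x$, and does not change the covering. A $\Gamma$-grading can also be pushed forward along a homomorphism $\varphi\colon\Gamma\to G$. A module is \emph{$\varphi$-gradable} if it has a grading compatible with this $G$-grading.

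In these terms, a universal covering is a connected $\Gamma$-grading from which every connected grading is obtained by a surjective homomorphism, a change of base and an automorphism fixing the $e_x$. We call a connected $\Gamma$-grading \emph{strictly universal} if every grading is obtained from it by a homomorphism and a change of base. It is then universal.

\paragraph{The $k$-perfect radical}
A group generated by $h_1,\dots,h_n$ is $k$-perfect if and only if there are $n$ words in the $h_i^{\pm1}$ which are trivial in the group and whose exponent vectors span $k^n$. The subgroup generated by two $k$-perfect subgroups is $k$-perfect. So $R(\Gamma)$ is a normal subgroup, and each of its finite subsets lies in a $k$-perfect subgroup. The following fact belongs to the theory of locally indicable groups (compare \cite{hs}).

\begin{lem}\label{radical}
The group $\Gamma/R(\Gamma)$ has no non-trivial $k$-perfect subgroup.
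\end{lem}
\begin{proof}
Suppose that the images of $h_1,\dots,h_n\in\Gamma$ generate a $k$-perfect group, and take $n$ words as above. Their values in $\Gamma$ lie in $R(\Gamma)$, hence in a $k$-perfect subgroup $H$. Then $\langle H,h_1,\dots,h_n\rangle$ is $k$-perfect, so $h_i\in R(\Gamma)$.
\end{proof}

\paragraph{Spherical twists and one-point extensions}
Let $C$ be a triangular algebra and $\nu=-\otimes^{\mathbb L}_CC^\vee$ the Serre functor of $\db C$. An object $E$ is \emph{spherical} if $\nu E\simeq E[3]$ and $\Hom^\bullet(E,E)\simeq k\oplus k[-3]$. By \cite{st}, there is then an autoequivalence $\tw_E$ such that $\tw_EX$ is the cone of the evaluation $\mathbb R\!\Hom(E,X)\otimes E\to X$. One has $\tw_EE\simeq E[-2]$, and $\tw_E^{\pm1}X\simeq X$ if $\Hom^\bullet(E,X)=0$.

For $C$-modules $M_1,\dots,M_r$ we put
\[
C[M_1,\dots,M_r]=\begin{bmatrix}k^r&\bigoplus_jM_j\\0&C\end{bmatrix}.
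\]
A \emph{brick} is a module $M$ with $\End(M)=k$. For $r=1$, part (a) below is the theorem of \cite{bl}.

\begin{lem}\label{ext}
\begin{enumerate}
\item[(a)] Let $\Phi$ be an autoequivalence of $\db C$ with $\Phi M_j\simeq M'_j[n_j]$, where the $M'_j$ are modules. Then $C[M_1,\dots,M_r]$ and $C[M'_1,\dots,M'_r]$ are derived equivalent.
\item[(b)] Assume that $C$ has a strictly universal $\Gamma$-grading and that the $M_j$ are bricks. Let $N$ be a normal subgroup such that, for every $\varphi\colon\Gamma\to G$, the $M_j$ are all $\varphi$-gradable if and only if $\varphi(N)=1$. Then $\pi_1(C[M_1,\dots,M_r])\simeq\Gamma/N$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $Q_j$ be the new projective $C[M_1',\dots,M_r']$-module with radical $M'_j$. The other indecomposable projectives generate a copy of $\db C$. For $X$ in this copy, $\Hom^\bullet(Q_j,X)=0$ and $\Hom^\bullet(X,Q_j)=\Hom^\bullet(X,M'_j)$. Also $\Hom^\bullet(Q_i,Q_j)=0$ for $i\neq j$. So $\Phi C\oplus\bigoplus_jQ_j[n_j]$ is a tilting complex with endomorphism algebra $C[M_1,\dots,M_r]$, and Rickard's theorem \cite{rickard} applies.

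(b) Fix $\Gamma/N$-gradings on the $M_j$. They define a connected $\Gamma/N$-grading of the extension. An arbitrary $G$-grading of the extension consists of a grading of $C$ and gradings of the $M_j$. After a change of base, the grading of $C$ comes from some $\varphi$, and then $\varphi(N)=1$. Now $M_j$ has two $G$-gradings: the given one and the push-forward of the fixed one. The space of all $C$-linear maps from the first to the second is $G$-graded and equals $k\cdot\mathrm{id}$. So the identity is homogeneous, and the two gradings differ by a change of base at the new vertex.
\end{proof}

\section{From systems of equations to spherical modules}\label{s2}

In Sections~\ref{s2} to~\ref{s4} we fix a finitely presented group $\Gamma$.

\paragraph{Systems}
A \emph{system} is a finite quiver $Q$ with a map $\deg\colon Q_1\to\Gamma$, extended multiplicatively to paths, and a finite family of relations. A relation $r\colon u\to v$ is a non-zero linear combination of paths from $u$ to $v$, all of the same degree. Paths of length $0$ or $1$ are allowed. A \emph{representation} $V$ consists of finite dimensional spaces $V_v$ and maps $V_a\colon V_u\to V_v$, for the arrows $a\colon u\to v$, which satisfy the relations. It is \emph{$\varphi$-gradable} if the $V_v$ have $G$-gradings such that $V_a$ sends degree $g$ to degree $\varphi(\deg a)g$.

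For two representations let $\K(V,V')$ be the complex, in degrees $0,1,2$,
\[
\bigoplus_v\Hom(V_v,V'_v)\longrightarrow\bigoplus_{a\colon u\to v}\Hom(V_u,V'_v)\longrightarrow\bigoplus_{r\colon u\to v}\Hom(V_u,V'_v).
\]
The first map is $f\mapsto(V'_af_u-f_vV_a)_a$. The second is the \emph{linearisation} of the relations: it evaluates a path $a_1\cdots a_n$ on $\delta=(\delta_a)$ as $\sum_iV'_{a_1}\cdots V'_{a_{i-1}}\delta_{a_i}V_{a_{i+1}}\cdots V_{a_n}$. We write $h^i(V,V')$ for the cohomology, so that $h^0=\Hom$ and $h^1=\Ext^1$. We call $V$ \emph{exceptional} if $h^0(V,V)=k$ and $h^1(V,V)=h^2(V,V)=0$.

\begin{lem}\label{elim}
Enlarge a system by new arrows and new relations, and let $V,V'$ be representations of the larger system. If the linearisation of the new relations with respect to the new arrows is bijective, then $h^\bullet(V,V')$ is the same for the two systems.
\end{lem}
\begin{proof}
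The kernel of the projection from the larger complex onto the smaller one is acyclic.
\end{proof}

\paragraph{The algebra of a system}
The next construction combines three known devices: potentials and Calabi--Yau completions \cite{ginzburg,segal}, the adjunction of the differential to a curved differential algebra \cite{positselski}, and the Beilinson algebra of a graded Frobenius algebra \cite{chen}. We add auxiliary vertices in order to control the gradings.

\begin{prop}\label{cy}
For every system there exist a triangular algebra $C$ with a strictly universal $\Gamma$-grading, an exact and fully faithful linear functor $V\mapsto E_V$ from representations to $C$-modules, and simple injective $C$-modules $I_v$ $(v\in Q_0)$ such that:
\begin{enumerate}
\item[(a)] $\nu E_V\simeq E_V[3]$ and $\Ext^i_C(E_V,E_{V'})\simeq h^i(V,V')\oplus h^{3-i}(V',V)^\vee$. In particular $E_V$ is spherical if $V$ is exceptional.
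\item[(b)] $\Hom_C(E_V,I_v)\simeq V_v^\vee$.
\item[(c)] $E_V$ is $\varphi$-gradable if and only if $V$ is. When $\dim V_v=1$, the same holds for the kernel of a non-zero map $E_V\to I_v$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1: normalisation.} We may adjoin an arrow $b$ with a relation $b-f$, where $f$ is a homogeneous combination of old paths. If $f=0$, then $b$ may have any ends and any degree. This changes neither the representations, nor their gradability, nor $h^\bullet$ (Lemma~\ref{elim}). We may then substitute $b$ for $f$ in another relation, since this is an invertible row operation on $\K^2$. We use these operations to arrange the following.
\begin{enumerate}
\item[(i)] $Q$ is connected and the degrees of the closed walks at a vertex generate $\Gamma$. Every map $Q_1\to G$ making the relations homogeneous is obtained from $\deg$ by a homomorphism and a change of base.
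\item[(ii)] The paths occurring in the relations have length at most $2$.
\item[(iii)] Each vertex $v$ has a loop $b_v$ with relation $b_v-e_v$, and $b_v$ occurs in no other relation.
\end{enumerate}
For (i), adjoin zero arrows until the first sentence holds and every arrow has a reverse arrow of inverse degree. Since $\Gamma$ is finitely presented, the kernel of $\pi_1(Q)\to\Gamma$ is normally generated by the conjugacy classes of finitely many closed walks. Using the reverse arrows, we may take these to be oriented cycles. For each such cycle $\pi$, at a vertex $v$, adjoin a loop $b$ with relation $b-e_v-\pi$. For (ii), repeatedly substitute a new arrow for a subpath of length two. Finally adjoin the $b_v$. The last two operations preserve (i).

\textbf{Step 2: the algebra.} For each relation $r\colon u\to v$ add an arrow $y_r\colon v\to u$ of degree $(\deg r)^{-1}$. Write $y_v$ for the loop attached to $b_v-e_v$. The arrows of $Q$ and the $y_r$ are called \emph{main}. For each main arrow $a\colon u\to v$ add a vertex $[a]$ and arrows $p_a\colon[a]\to u$ and $q_a\colon v\to[a]$, of degrees $1$ and $(\deg a)^{-1}$. Call the resulting quiver $\widetilde Q$. Define a function $W$ on its paths, invariant under rotation of cycles, by
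\[
W(\pi y_r)=\text{the coefficient of $\pi$ in $r$},\qquad W(ap_aq_a)=1,\qquad W(y_vy_v)=1,
\]
where $\pi$ is a path of $Q$, and $W=0$ on the paths which are not rotations of these. So $W$ is supported on cycles of length at most $3$ and of degree $1$.

Let $L=L_0\oplus L_1\oplus L_2\oplus L_3$ have as bases, respectively, the idempotents $e_v$ of $\widetilde Q$, its arrows $\alpha\colon u\to v$, symbols $\alpha^*\colon v\to u$, and symbols $\omega_v\colon v\to v$. We call the index $i=|\lambda|$ of $\lambda\in L_i$ its \emph{level}. Put
\[
\alpha\beta=\sum_\gamma W(\alpha\beta\gamma)\gamma^*,\quad \alpha\alpha^*=\omega_v,\quad\alpha^*\alpha=\omega_u,\qquad
\partial\alpha=\sum_\beta W(\alpha\beta)\beta^*,\quad \kappa=\sum_\alpha W(\alpha)\alpha^*.
\]
The other products of basis elements of positive level are zero, and $\partial$ vanishes outside $L_1$. Since $W$ is invariant under rotation, $L$ is associative and $\partial$ is an odd derivation. Moreover $\partial^2=0$, $\partial\kappa=0$, and $\kappa$ is central. The form $\tau_0$ with $\tau_0(\omega_v)=1$, zero in lower levels, is a symmetric non-degenerate trace which vanishes on the image of $\partial$.

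Form the Ore extension of $L$ by an element $\theta$ of level $1$ with $\theta\lambda=(-1)^{|\lambda|}\lambda\theta+\partial\lambda$. The element $\theta^2-\kappa$ is central in it. The quotient by this element is an algebra
\[
F=L\oplus L\theta=L\oplus\theta L
\]
with levels $0,\dots,4$. Define $\tau\colon F_4\to k$ by $\tau(\omega_v\theta)=1$. In total level $4$ we have $\lambda\mu=0$ and
\[
\tau(\lambda\cdot\mu\theta)=\tau_0(\lambda\mu),\quad\tau(\lambda\theta\cdot\mu)=(-1)^{|\mu|}\tau_0(\lambda\mu),\quad\tau(\lambda\theta\cdot\mu\theta)=\tau_0(\lambda\,\partial\mu).
\]
It follows that $\tau$ gives perfect pairings $F_i\times F_{4-i}\to k$ and that
\begin{equation}\label{sign}
\tau(ff')=(-1)^{|f|}\tau(f'f).
\end{equation}

Let $C$ be the algebra of triangular matrices $(f_{ij})_{0\leqslant i\leqslant j\leqslant3}$ with $f_{ij}\in F_{j-i}$. Its modules are the $\mathbb Z$-graded $F$-modules concentrated in levels $0,\dots,3$. Let $I_v$ be the simple module at $v$ in level $0$, which is injective. Giving $\alpha^*$ the degree $(\deg\alpha)^{-1}$, and $\theta$ and $\omega_v$ the degree $1$, defines a $\Gamma$-grading of $C$. It is connected by (i).

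\textbf{Step 3: this grading is strictly universal.} For main arrows $a\neq b$ we have
\[
ap_a=q_a^*,\quad q_aa=p_a^*,\quad p_aq_a=a^*,\quad bp_a=0,\quad q_ab=0.
\]
So $C$ is generated by its idempotents and by the copies of the arrows and of the $\theta e_v$ in the positions $(i,i+1)$, for $i=0,1,2$.

Consider any $G$-grading of $C$. The copies of $p_a$, $q_a$ and $\theta e_{[a]}$ are homogeneous, because each spans the space between two primitive idempotents. Let $u,v\in Q_0$ and consider the copy of $e_vF_1e_u$ in position $(i,i+1)$. Its basis consists of the main arrows $u\to v$, together with $\theta e_v$ if $u=v$. If its dimension exceeds one, it contains at least two main arrows, by (iii). Suppose $i\leqslant1$ and let $a\colon u\to v$ be main. Right multiplication by $p_a$ is a homogeneous map on this space, and its kernel is spanned by the main arrows other than $a$. If $u=v$, the preimage of the graded line $kp_a\theta$ is the sum of this kernel and $k\theta e_v$. Intersecting these graded subspaces, we find that the main arrows and $\theta e_v$ are homogeneous. For $i=2$, use left multiplication by $q_a$.

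After a change of base, all copies of the $\theta e_v$, for all vertices of $\widetilde Q$, have degree $1$. The equalities between non-zero elements
\[
\theta p_a=-p_a\theta,\quad\theta q_a=-q_a\theta,\quad\theta ap_a=ap_a\theta,\quad\theta q_aa=q_aa\theta
\]
show that the three copies of any arrow $\alpha$ have the same degree $\gamma(\alpha)$. For $v\in Q_0$, the element $\omega_v=b_vp_{b_v}q_{b_v}$ is homogeneous, say of degree $o_v$. For cycles of main arrows at $v$ we have
\[
\theta^2a=W(a)\omega_v,\qquad\theta ab+a\theta b=W(ab)\omega_v,\qquad abc=W(abc)\omega_v.
\]
So $\gamma$ takes the value $o_v$ on every such cycle in the support of $W$. The cycles $y_v$ and $y_vy_v$ give $o_v=o_v^2$, so $o_v=1$. Hence $\gamma(\pi)=\gamma(y_r)^{-1}$ for every path $\pi$ occurring in a relation $r$. By (i), after a change of base independent of the level, $\gamma=\varphi\circ\deg$ on the main arrows for some $\varphi$. A change of base at $[a]$ gives $\gamma(p_a)=1$, and then $ap_aq_a=\omega_v$ gives $\gamma(q_a)=\gamma(a)^{-1}$. The two gradings now agree on generators.

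\textbf{Step 4: the modules.} Extend a representation $V$ by zero to $\widetilde Q$. Tensor products are taken over $L_0$, so that $V\otimes F=\bigoplus_vV_v\otimes_ke_vF$. Consider the endomorphisms of this right $F$-module given by
\[
\xi=\sum_{a\in Q_1}V_a\otimes a,\qquad D=1\otimes\theta+\xi.
\]
By the definition of $W$, $D^2=\sum_rr(V)\otimes y_r^*=0$. Also $D$ is injective on $V\otimes L$, and $V\otimes F=(V\otimes L)\oplus D(V\otimes L)$. So the kernel of $D$ equals its image.

Let $P^i$ be the $C$-module obtained by placing the generators of $V\otimes F$ in level $i$ and keeping the levels $0,\dots,3$. Then $D$ gives an exact sequence
\[
0\to P^3\to P^2\to P^1\to P^0\to P^{-1}\to P^{-2}\to P^{-3}\to P^{-4}\to0.
\]
Let $E_V$ be the cokernel of $P^1\to P^0$. It is identified with $V\otimes L$. This gives (b) and the exactness of the functor. The left half of the sequence is a projective resolution of $E_V$. For $0\leqslant i\leqslant3$, the map $f\mapsto\tau(f\cdot-)$ identifies $P^{i-4}$ with $\nu P^i$, and it identifies $-D$ with $\nu D$ by \eqref{sign}. So $\nu E_V$ is the right half of the sequence, with $P^{-4}$ in cohomological degree $0$. That is, $\nu E_V\simeq E_V[3]$.

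The space $\Hom_C(P^i,E_{V'})$ is the sum of the spaces $\Hom(V_u,V'_v)\otimes\lambda$ over the basis elements $\lambda\colon u\to v$ of $L_i$. Only vertices and main arrows, and their duals $\omega_v$ and $a^*$, contribute. Modulo the image of $D'$, left multiplication by $\theta$ equals $-\xi'$. So composition with $D$ is, up to the sign $(-1)^{i+1}$,
\[
f\longmapsto\partial f+\xi'f-(-1)^if\xi.
\]
The terms indexed by the $e_v$, the $a\in Q_1$ and the $y_r^*$ form a subcomplex, which is $\K(V,V')$. It has a complementary subcomplex, indexed by the $y_v-b_v$, the other $y_r$, the $a^*$ for $a\in Q_1$, and the $\omega_v$. The trace and $\tau_0$ pair the whole complex perfectly with the analogous complex for $(V',V)$, compatibly with the differentials up to sign. The orthogonal of $\K(V',V)$ is $\K(V,V')$. So the complement is dual to $\K(V',V)$. This proves (a), and the case $i=0$ shows that the functor is fully faithful.

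It remains to prove (c). If $V$ is $\varphi$-graded, give $x\otimes f$ the degree $g^{-1}\varphi(\deg f)$ when $x$ has degree $g$. Then $D$ preserves degrees, so $E_V$ is graded, and so is the kernel in (c). Conversely, suppose that one of these two modules is graded. Both agree with $E_V$ in levels $2$ and $3$. Let $a\colon u\to v$ be in $Q_1$. In level $2$, the subspace $V_u\otimes a^*$ is the common kernel of the arrows of $\widetilde Q$ other than $a$, so it is graded. For $x\in V_u$,
\[
(x\otimes a^*)\,a=x\otimes\omega_u,\qquad(x\otimes a^*)\,\theta=-V_ax\otimes\omega_v.
\]
So if $x\otimes\omega_u$ has degree $h$, then $V_ax\otimes\omega_v$ has degree $h\,\varphi(\deg a)^{-1}$. Inverting the degrees in level $3$ gives a $\varphi$-grading of $V$.
\end{proof}

\section{One system for all the $k$-perfect subgroups}\label{s3}

Fix a finite set $S$ with a fixed point free involution $s\mapsto\bar s$, and a finite set $\mathcal R$ of words in $S$, such that $\Gamma=\langle S\mid\mathcal R\rangle$. We assume that $\mathcal R$ contains the words $s\bar s$ and is stable under rotation.

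\paragraph{Labelled graphs}
An \emph{$S$-graph} is a finite set $Y$ with partial bijections $y\mapsto sy$, where $\bar s$ is inverse to $s$, which is connected by the directed edges $y\to sy$. Given a base point $y_0$, the words $h$ with $hy_0=y_0$ represent a subgroup $H_Y$ of $\Gamma$. A \emph{relator cycle} is a closed path labelled by a word of $\mathcal R$. We call $Y$ \emph{tight} if every $k$-valued function on the edges whose sum along each relator cycle is zero has the form $(y\to y')\mapsto f(y')-f(y)$.

\begin{lem}\label{graph}
Let $h_1,\dots,h_n$ be words generating a $k$-perfect subgroup $H$ of $\Gamma$. There is a tight $S$-graph $Y$ with $H_Y=H$ and $h_iy_0=y_0$ for all $i$.
\end{lem}
\begin{proof}
Choose $n$ words in the $h_i^{\pm1}$ which are trivial in $\Gamma$ and whose exponent vectors span $k^n$. In the free group $\langle S\mid s\bar s\rangle$, write them as products of conjugates $g^{-1}\rho^{\pm1}g$ with $\rho\in\mathcal R$. Attach to a point $y_0$ a closed path labelled $h_i$ for each $i$. For each conjugate, attach a path labelled $g$ ending in a closed path labelled $\rho$. Let $Y$ be the Stallings folding of this graph \cite{stallings}. Its fundamental group is the subgroup of the free group generated by the $h_i$ and the conjugates, so $H_Y=H$. A function vanishing on the relator cycles is antisymmetric, so it defines a homomorphism from this subgroup to $k$. This homomorphism kills the conjugates, hence the $n$ words, hence the $h_i$. So $Y$ is tight.
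\end{proof}

\paragraph{The system}
The system below depends only on the presentation of $\Gamma$.

\begin{prop}\label{machine}
There is a system $\mathsf M$ with vertices $0,1,2$ whose arrows include $\sigma_\lin\colon0\to1$ and $\sigma_\lout\colon1\to2$ of degree $1$, loops $\sigma_s,\eta_s$ at $1$ of degree $s$ for $s\in S$, and a reverse arrow $\bar\sigma_t$ of inverse degree for each $\sigma_t$, with the following property. For every tight $S$-graph $Y$ and $y_0,y_1\in Y$, there is an exceptional representation $V$ such that:
\begin{enumerate}
\item[(a)] $V_0=V_2=k$, and $V_1$ has a basis containing $Y$. This basis is homogeneous in every grading of $V$.
\item[(b)] $\sigma_\lin$ sends $1$ to $y_0$, and $\sigma_\lout$ is the coordinate of $y_1$. The arrow $\eta_s$ sends $y$ to $sy$ when this is defined, and kills the other basis vectors. The arrow $\sigma_s$ is the part of $\eta_s$ on the edges of a spanning tree directed away from $y_0$. Each $\bar\sigma_t$ is the transpose of $\sigma_t$.
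\item[(c)] $V$ is $\varphi$-gradable if and only if $\varphi(H_Y)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the following finite set of \emph{letters}: the $s\in S$, the letters $\lin$ and $\lout$, the \emph{marking} letters $\mathsf c$ and $\mathsf m_{s,\rho}$, and the \emph{counting} letters $\mathsf a$, $\mathsf b_s$ and $\mathsf l$. Here $s\in S$ and $\rho\in\mathcal R$.

Fix distinct primes $\ell,m$ larger than $\operatorname{char}k$ and than the number of letters. Let $\mu\subset k^\times$ be the group of roots of unity whose order divides $m\ell^j$ for some $j$. Then $2\notin\mu$. Fix distinct $m$-th roots of unity $\varepsilon_t$, one for each letter $t$. Fix also $c_0,c_1,\ldots\in\mu$ such that $c_j$ has order $\ell^{j+1}$ and $c_{j+1}^\ell=c_j$.

\textbf{Step 1: a tree which records $Y$.} Choose a spanning tree of $Y$. Call \emph{outward} its edges directed away from $y_0$, and let $\mathcal E$ be the set of all the other directed edges of $Y$. By tightness, a function supported on $\mathcal E$ with sum zero along each relator cycle is zero. So there are $|\mathcal E|$ relator cycles whose incidence matrix with $\mathcal E$, with multiplicities, is invertible over $k$. A non-zero term of its determinant matches each edge of $\mathcal E$ with one of these cycles passing through it. We base that cycle at the target of the edge.

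Choose an injection $i\colon Y\to\{1,2,\dots\}$, and put $i(\bar sy)=0$ when $\bar sy$ is undefined. Let $n$ be an integer, to be chosen in Step 5. We build a rooted tree $\mathcal T$ in which a vertex has at most one $t$-child for each letter $t$. A \emph{$t$-tail} is a chain of successive $t$-children. The root has the $\lin$-child $y_0$. For an outward edge $y\to sy$, the vertex $sy$ is the $s$-child of $y$. We give $y_1$ an $\lout$-child. Finally we attach to each $y\in Y$ the following new vertices:
\begin{itemize}
\item a $\mathsf c$-child;
\item an $\mathsf m_{s,\rho}$-child whenever $\bar sy\to y$ is in $\mathcal E$ and its matched cycle is labelled $\rho$;
\item an $\mathsf a$-tail of length $i(y)$, a $\mathsf b_s$-tail of length $i(\bar sy)$ for each $s$, and an $\mathsf l$-tail of length $n$.
\end{itemize}
The root spans $V_0$, the $\lout$-child spans $V_2$, and the other vertices of $\mathcal T$ form a basis of $V_1$.

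There is an injection $z\colon\mathcal T\to\mu$ with value $c_0$ at the root and such that
\begin{equation}\label{labels}
z(y)^\ell=\varepsilon_t\,z(y')^m\iff y\text{ is the $t$-child of }y'.
\end{equation}
Indeed, write $z=z_mz_\ell$ according to the primary decomposition of $\mu$. If $y$ is the $t$-child of $y'$, define $z_m(y)$ by $z_m(y)^\ell=\varepsilon_t$. Take for $z_\ell(y)$ an $\ell$-th root of $z_\ell(y')^m$, with different roots for different children. Then $z_\ell$ has order $\ell^{j+1}$ at depth $j$. It is injective, by induction on the depth, because $z_\ell(y)$ determines $z_\ell(y')$. This gives \eqref{labels}.

We now introduce the arrows and relations of $\mathsf M$ in four stages. We use the same symbol for an arrow and its matrix, and write $\delta(y,y')$ for the entry of a matrix $\delta$ in row $y$ and column $y'$.

\textbf{Step 2: the tree is rigid.} Take a loop $z$ of degree $1$ at each vertex, and an arrow $\sigma_t$ for each letter. For marking and counting letters, $\sigma_t$ is a loop at $1$ of degree $1$. The relations are
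\[
z-c_0e_0\quad\text{at the vertex }0,\qquad z^\ell\sigma_t-\varepsilon_t\sigma_tz^m.
\]
Let $z$ act diagonally by the values $z(y)$. Let $\sigma_t$ send a vertex to its $t$-child, or to zero if there is none. An endomorphism commutes with $z$, so it is diagonal, and it is constant along $\mathcal T$. So $h^0(V,V)=k$.

Let $\delta$ be a $1$-cocycle. Modulo coboundaries, $\delta_z$ is diagonal. By \eqref{labels}, the linearised relations in the positions which are not edges of $\mathcal T$ say that $\delta_{\sigma_t}$ is supported on the edges with letter $t$. The remaining ones say that $\delta_z$ vanishes at the root, and that $\ell\,\delta_z(y,y)/z(y)=m\,\delta_z(y',y')/z(y')$ when $y$ is a child of $y'$. So $\delta_z=0$. As $\mathcal T$ is a tree, $\delta$ is the coboundary of a diagonal matrix. Thus $h^1(V,V)=0$. The Euler characteristic of $\K(V,V)$ is $(\dim V_0)^2=1$, so $V$ is exceptional.

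In each of the next three steps we adjoin one relation parallel to each new arrow. By Lemma~\ref{elim}, it suffices to check that the linearisation in the new arrows is injective.

\textbf{Step 3: transposes.} Adjoin $\bar\sigma_t$ with the relation
\[
\varepsilon_tz^m\bar\sigma_t\sigma_t\bar\sigma_t-\bar\sigma_tz^\ell.
\]
The transpose of $\sigma_t$ satisfies it. The linearisation multiplies the entry $(y',y)$ by $j\varepsilon_tz(y')^m-z(y)^\ell$, where $j\in\{0,1,2\}$ counts which of the statements ``$y$ is a $t$-child'' and ``$y'$ has a $t$-child'' hold. For $j=0$ or $2$ this factor is non-zero because $j\notin\mu$. For $j=1$ it is non-zero by \eqref{labels}.

Put $\pr_t=\bar\sigma_t\sigma_t$. It is the projection onto the span of the vertices having a $t$-child. In particular $\pr_{\mathsf c}$ is the projection onto $kY$.

\textbf{Step 4: counters.} For each counting letter $t$, adjoin a loop $\zeta_t$ at $1$, of degree $1$, with the relation
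\[
\zeta_t^\ell-e_1-\bar\sigma_t(\zeta_t-e_1)\sigma_t.
\]
It is satisfied by the diagonal matrix with $\zeta_t(y)=c_j$, where $j\geqslant 0$ is the length of the $t$-tail below $y$. The linearisation in position $(y,y')$ is
\[
\Big(\sum_{j=0}^{\ell-1}\zeta_t(y)^j\zeta_t(y')^{\ell-1-j}\Big)\delta(y,y')-\delta(\sigma_ty,\sigma_ty'),
\]
the last term being present only when both $t$-children exist. The coefficient in brackets is non-zero, because $\ell\neq0$ in $k$ and the $c_j^\ell$ are pairwise distinct. So the linearisation is injective, by induction from the leaves.

\textbf{Step 5: the edges of $Y$.} Put
\[
\alpha=\pr_{\mathsf c}\,\zeta_{\mathsf a},\qquad\beta_s=e_1+\pr_{\mathsf c}(\zeta_{\mathsf b_s}-e_1),\qquad\lambda=e_1+\pr_{\mathsf c}(\zeta_{\mathsf l}-e_1).
\]
These act on $y\in Y$ by $c_{i(y)}$, $c_{i(\bar sy)}$ and $c_n$. On the other basis vectors they act by $0$, $1$ and $1$. So $\beta_s(y)=\alpha(y')$ exactly when $y'\to y$ is an edge of $Y$ labelled $s$. Adjoin the loops $\eta_s$ with the relations
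\[
\lambda(\beta_s\eta_s-\eta_s\alpha)+\sigma_s\bar\sigma_s(\eta_s-\sigma_s)+\sum_{\rho\in\mathcal R}\pr_{\mathsf m_{s,\rho}}(\eta_\rho-e_1)\eta_s,
\]
where $\eta_\rho=\eta_{s_1}\cdots\eta_{s_j}$ for $\rho=s_1\cdots s_j$. This relation is homogeneous of degree $s$. For the matrices $\eta_s$ described in (b), the first two terms vanish, and so does each $\pr_{\mathsf m_{s,\rho}}(\eta_\rho-e_1)$.

Consider the linearisation in $\delta=(\delta_s)$, in position $(s,y,y')$. If $y\notin Y$, it equals $(1-\alpha(y'))\delta_s(y,y')$, and $\alpha(y')\neq1$. If $y\in Y$ and $y'\notin Y$, it equals $(c_n\beta_s(y)+j)\delta_s(y,y')$ with $j\in\{0,1\}$. This coefficient is non-zero for large $n$, uniformly in $y'$.

The positions with $y,y'\in Y$ involve only the entries of $\delta$ in $Y\times Y$. They form a square matrix $c_n\Delta+\Theta$, where $\Delta$ and $\Theta$ do not depend on $n$. The matrix $\Delta$ is diagonal with entries $\beta_s(y)-\alpha(y')$, which vanish exactly at the edges of $Y$. Let $\Theta_0$ be the principal submatrix of $\Theta$ indexed by the edges. At an outward edge, $\Theta_0\delta$ is the value of $\delta$ on that edge. At an edge of $\mathcal E$, it is the sum of $\delta$ along the matched cycle. So $\Theta_0$ is invertible by Step 1. The polynomial $\det(x\Delta+\Theta)$ is therefore non-zero: its leading coefficient is $\det\Theta_0$ times the product of the non-zero entries of $\Delta$. Since the $c_n$ are pairwise distinct, the linearisation is injective for large $n$. We fix such an $n$.

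This defines $\mathsf M$, independently of $Y$, and an exceptional representation $V$ satisfying (b). The loop $z$ has degree $1$ and distinct eigenvalues, which gives (a). A grading of $V$ is thus an assignment of degrees to the vertices of $\mathcal T$ which is compatible with the edges of $\mathcal T$ and of $Y$. These edges form a copy of $Y$ with trees attached, which gives (c).
\end{proof}

\section{Changing a relator}\label{s4}

Let $\mathsf S$ be the following system. Take two copies of $\mathsf M$, the second with primed vertices and arrows. Add a vertex $*$, arrows $a_0\colon *\to0$ and $a_2\colon *\to2$, and arrows $\psi_v\colon v\to v'$ for $v=0,1,2$, all of degree $1$. Add the four relations
\[
\psi_1-\sigma'_\lin\psi_0\bar\sigma_\lin-\sum_{s\in S}\eta'_s\psi_1\bar\sigma_s,\qquad\psi_2-\sigma'_\lout\psi_1\bar\sigma_\lout,\qquad\psi_0a_0,\qquad\psi_2a_2.
\]

Let $U$ be the one-dimensional representation at $*$. For a reduced word $w$, the path labelled $w$ from $y_0$ to $y_1=wy_0$ is a tight $S$-graph. Fix a representation $X_w$ of the first copy of $\mathsf M$ attached to it by Proposition~\ref{machine}. For a non-zero $x=(x_0,x_2)\in k^2$, letting $a_0,a_2$ act by $x_0,x_2$ defines a non-split extension
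\[
0\to X_w\to M(w,x)\to U\to0.
\]
Its end terms are bricks with disjoint supports, so $M(w,x)$ is a brick. The representation $X_w$ is always $\varphi$-gradable. If a $\varphi$-grading has degree $h$ at the vertex $0$, then it has degree $\varphi(w)h$ at the vertex $2$. Therefore
\begin{equation}\label{grad}
M(w,x)\text{ is $\varphi$-gradable}\iff x_0x_2=0\text{ or }\varphi(w)=1.
\end{equation}

\begin{prop}\label{slide}
Let $C$ be the algebra of a disjoint union of systems, one of which is $\mathsf S$. Let $g,w$ be reduced words with $w^{-1}g\in R(\Gamma)$. There exist representations $Z_g,Z_w$ of $\mathsf S$ with $E_{Z_g},E_{Z_w}$ spherical, and a linear automorphism $x\mapsto x'$ of $k^2$, such that
\[
\tw_{E_{Z_w}}^{-1}\tw_{E_{Z_g}}\big(E_{M(g,x)}\big)\simeq E_{M(w,x')}\qquad\text{for all }x\neq0.
\]
\end{prop}
\begin{proof}
The element $w^{-1}g$ lies in a $k$-perfect subgroup. Apply Lemma~\ref{graph} to a family of generators of this subgroup which contains the unreduced word $w^{-1}g$. We get a tight $S$-graph $Y'$ in which $gy'_0$ and $wy'_0$ are defined and equal to the same point $y'_1$. Let $X'$ be a representation of the second copy of $\mathsf M$ attached to $(Y',y'_0,y'_1)$.

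Let $h$ be $g$ or $w$, and put $X=X_h$. No arrow or relation leads from the second copy to the first, so $\K(X',X)=0$. The complex $\K(X,X')$ involves only the $\psi_v$ and the first two relations. The operator $\psi_1\mapsto\sum_s\eta'_s\psi_1\bar\sigma_s$ is nilpotent, since the $\bar\sigma_s$ move towards the root. So these relations can be solved uniquely for $\psi_1,\psi_2$, and $h^\bullet(X,X')$ is one-dimensional, in degree $1$. For the solution with $\psi_0=1$, the map $\psi_1$ sends the path labelled $h$ to the path labelled $h$ starting at $y'_0$. In particular it sends $y_1$ to $y_1'$, so $\psi_2=1$. This solution defines a non-split extension
\[
0\to X'\to Z_h\to X\to0.
\]
The complex $\K(Z_h,U)$ is zero. The complex $\K(U,Z_h)$ is the bijection $(\delta_0,\delta_2)\mapsto(\psi_0\delta_0,\psi_2\delta_2)$ of $k^2$.

Now apply Proposition~\ref{cy}(a). The modules $E_X$ and $E_{X'}$ are spherical, and $\Hom^\bullet(E_X,E_{X'})$ is one-dimensional, in degree $1$. So $E_{Z_h}\simeq\tw_{E_X}E_{X'}$, and this module is spherical. Moreover
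\[
\Hom^\bullet(E_{Z_h},E_X)\simeq\Hom^\bullet(E_{X'},E_X[2])
\]
is one-dimensional. It is thus spanned by the projection, whence $\tw_{E_{Z_h}}E_X\simeq E_{X'}[1]$. Finally $\Hom^\bullet(E_{Z_h},E_U)=0$, so this twist fixes $E_U$.

Since $X'$ is the same for $g$ and $w$, the autoequivalence of the statement sends $E_{X_g}$ to $E_{X_w}$ and fixes $E_U$. It induces a linear bijection $\Ext^1_C(E_U,E_{X_g})\to\Ext^1_C(E_U,E_{X_w})$, compatible with the middle terms. As $V\mapsto E_V$ is exact and fully faithful, the map $k^2=h^1(U,X_h)\to\Ext^1_C(E_U,E_{X_h})$ is injective. Its target has dimension $2$ by Proposition~\ref{cy}(a), so it is bijective. The proposition follows.
\end{proof}

\section{Coverings which persist under derived equivalence}\label{s5}

We combine the lifting of rigid objects along additive gradings (see \cite{lemeur_tilting}, where such an argument is credited to Crawley-Boevey, and \cite{ppw}) with Howie's tower method \cite{howie}.

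\begin{prop}\label{lift}
Let $G$ be a group with no non-trivial $k$-perfect subgroup. If $A$ has a connected $G$-grading, then so does every algebra $B$ derived equivalent to $A$.
\end{prop}
\begin{proof}
We first show that a bounded complex $(X,\partial)$ of projective $A$-modules with $\Hom(X,X[1])=0$ has a $G$-grading. For a right $G$-set $\Omega$, an $\Omega$-grading is a decomposition $X=\bigoplus_{o\in\Omega}X_o$ into subcomplexes of vector spaces with $X_oA_g\subseteq X_{og}$. The degree-preserving part of an $A$-linear map between $\Omega$-graded modules is $A$-linear.

Choose $\Omega$ and a grading with as many non-zero \emph{pieces} $X_oe_x$ as possible. Join $X_oe_x$ to $X_{og}e_y$ by an edge of degree $g$ whenever $X_oe_xA_ge_y\neq0$. If all the closed walks of this finite graph have degree $1$, then $X$ has a $G$-grading. Otherwise the degrees of the closed walks at some piece form a non-trivial finitely generated subgroup $H$, and there is a non-zero homomorphism $\chi\colon H\to k$. The component of this piece is a direct summand $X'$ of $X$, graded by $H\backslash G$ with the same pieces.

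Choose coset representatives $t(o)$ with $t(H)=1$, and put $c(o,g)=\chi(t(o)\,g\,t(og)^{-1})$. Then $c(o,gg')=c(o,g)+c(og,g')$. Each term of $X'$ has a linear endomorphism $\nabla$ which preserves the pieces and satisfies
\[
\nabla(xa)=\nabla(x)a+c(o,g)\,xa\qquad(x\in X'_o,\ a\in A_g).
\]
Indeed this is clear for graded free modules, and each term is a graded summand of one. The commutator $[\nabla,\partial]$ is an $A$-linear chain map $X'\to X'[1]$, so it is null-homotopic. Correcting $\nabla$ by the degree-preserving part of a homotopy, we may assume that it commutes with $\partial$. Its generalised eigenspaces then grade $X'$ by the $G$-set $(H\backslash G)\times k$, with $(o,\lambda)g=(og,\lambda+c(o,g))$. By maximality, $\nabla$ has a single eigenvalue on each piece. Following closed walks gives $\chi=0$, a contradiction.

Now write $B=\End(T)$ for a tilting complex $T=\bigoplus_jT_j$, with the $T_j$ minimal and indecomposable, and grade each $T_j$. This decomposes $B$ into subspaces $B_g$. If $B_g\not\subseteq\rad B$, some $T_j$ is isomorphic as a graded complex to its shift by $g$. The group $\langle g\rangle$ acts freely on the isomorphism classes of graded indecomposable projectives. So $g$ has finite order, and this order divides the class of $T_j$ in $K_0(\operatorname{proj}A)$. That class belongs to a basis, so $g=1$. Thus $B$ is $G$-graded, and its covering is the full subcategory formed by the $G$-shifts of the $T_j$.

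Let $\mathcal C$ be the covering of $A$. These shifts are compact in the derived category of all $\mathcal C$-modules. Their right orthogonal is zero, as one sees by forgetting the grading. So they generate $K^b(\operatorname{proj}\mathcal C)$ as a thick subcategory \cite[5.3]{keller}. If the covering of $B$ were disconnected, this category would be the direct sum of two non-zero orthogonal thick subcategories. Each indecomposable projective would lie in one of them, contrary to the connectedness of $\mathcal C$.
\end{proof}

\section{The main theorem and its consequences}\label{s6}

\begin{proof}[Proof of Theorem~\ref{main}]
Represent the $g_i$ by reduced words. Take the disjoint union of one copy of $\mathsf M$ and of $d$ copies $\mathsf S_1,\dots,\mathsf S_d$ of $\mathsf S$, and let $C$ be its algebra (Proposition~\ref{cy}). Let $I$ be the simple injective module attached to the vertex $0$ of the separate copy of $\mathsf M$. Let $A$ be the extension of $C$ by the $3d+1$ bricks
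\[
I,\qquad E_{M_i(g_i,x)}\quad\text{for }1\leqslant i\leqslant d\text{ and }x\in\{(1,0),(0,1),(1,1)\},
\]
where $M_i$ refers to $\mathsf S_i$. A simple module is always gradable. So \eqref{grad} and Lemma~\ref{ext}(b) give $\pi_1(A)\simeq\Gamma/\ncl{g_1,\dots,g_d}$.

Now let $H$ and the $w_i$ be given. By Lemma~\ref{graph} and Proposition~\ref{machine}, the separate copy of $\mathsf M$ has an exceptional representation $V$, with $V_0=k$, which is $\varphi$-gradable if and only if $\varphi(H)=1$. By Proposition~\ref{cy}, $E_V$ is spherical and $\tw_{E_V}I\simeq K[1]$, where $K$ is the kernel of $E_V\to I$. So $K$ is a brick, and it is $\varphi$-gradable if and only if $\varphi(H)=1$.

Let $\Phi_i$ be the autoequivalence given by Proposition~\ref{slide} for $\mathsf S_i$, $g_i$ and $w_i$. By Proposition~\ref{cy}(a) and (b), a twist coming from one of the $d+1$ systems fixes the modules coming from the others. In particular $\Phi_i$ fixes $I$. So $\Phi=\tw_{E_V}\Phi_1\cdots\Phi_d$ sends the bricks above to
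\[
K[1],\qquad E_{M_i(w_i,x')}.
\]
Let $B$ be the extension of $C$ by $K$ and the $E_{M_i(w_i,x')}$. By Lemma~\ref{ext}(a), it is derived equivalent to $A$. For each $i$ the three vectors $x'$ are pairwise non-proportional, so one of them has both coordinates non-zero. By \eqref{grad}, these modules are all $\varphi$-gradable exactly when $\varphi$ kills $H$ and all the $w_i$. Lemma~\ref{ext}(b) gives $\pi_1(B)\simeq\Gamma/\ncl{H,w_1,\dots,w_d}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Let $H_0$ have $m$ generators, and let $\Gamma$ be its free product with the free group on $x_1,\dots,x_n$. Then $\ncl{H_0}\subseteq R(\Gamma)$. Apply Theorem~\ref{main} with $d=3n+m$ and $(g_1,\dots,g_d)=(x_1,\dots,x_n,1,\dots,1)$.

Let $G$ be as in the statement. It has a presentation with exactly $n$ generators and at most $2n$ relators. So there is a surjection $\Gamma\to G$ which maps $\ncl{H_0}$ onto $G$ and whose kernel is normally generated by $2n+m$ elements. For $i\leqslant n$, choose $w_i\in x_i\ncl{H_0}$ in this kernel. Then $\Gamma=\ncl{w_1,\dots,w_n}\ncl{H_0}$. So the $2n+m$ elements are congruent, modulo $\ncl{w_1,\dots,w_n}$, to elements $w_{n+1},\dots,w_d$ of $\ncl{H_0}$. Hence $G\simeq\Gamma/\ncl{w_1,\dots,w_d}\in\Pi(A)$. This applies to $G=1$, so $A$ may be replaced by a simply connected algebra.

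(b) By \cite{gkkl}, there is an $n$ such that all these groups have presentations with at most $n$ generators and $n$ relators. A simple group is normally generated by any non-trivial element. By the classification, the order of a non-abelian finite simple group is even and is divisible by $3$ or $5$. So (a) applies with $H_0=\mathbb Z/2$ if $\operatorname{char}k\neq2$, and with $H_0=\mathbb Z/15$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take the algebra $A$ of Theorem~\ref{main} for $g_1=\dots=g_d=1$. Then (c) implies (a), and (a) implies (b). Assume (b). The algebra $A'$ has a connected grading by $\overline\Gamma=\Gamma/R(\Gamma)$. By Lemma~\ref{radical} and Proposition~\ref{lift}, so does every algebra derived equivalent to it. Hence $\Gamma/\ncl{w_1,\dots,w_d}$ maps onto $\overline\Gamma$. The resulting surjection $\Gamma\to\overline\Gamma$ kills $R(\Gamma)$, by Lemma~\ref{radical}. So it induces a surjective endomorphism of $\overline\Gamma$ which kills the images of the $w_i$. Since $\overline\Gamma$ is Hopfian, (c) holds.
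\end{proof}

\begin{rem}
For finite families, the requirement of a common ambient group in Theorem~\ref{main} is no restriction. Let $\Gamma_1,\dots,\Gamma_r$ be finitely presented, with $\Gamma_i/R(\Gamma_i)\simeq G$ for all $i$. Choose a homomorphism from a free group $\mathbb F$ of finite rank to their fibre product over $G$, surjective on each factor. Choose finitely many $\rho_j$ normally generating the kernel of $\mathbb F\to\Gamma_1$. Their images lie in a $k$-perfect subgroup of $\prod_iR(\Gamma_i)$, which is a quotient of a finitely presented $k$-perfect group $H$. Let $\Gamma$ be the quotient of $\mathbb F*H$ which identifies each $\rho_j$ with a lift to $H$ of its image. The surjection $\mathbb F\to\Gamma/R(\Gamma)$ factors through $\Gamma_1$, hence through $G$. So the kernel of $\Gamma\to G$ is $R(\Gamma)$, and each $\Gamma_i$ is the quotient of $\Gamma$ by finitely many elements of $R(\Gamma)$.
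\end{rem}

\end{document}
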